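\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{times}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\bX}{\mathbf X}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\head}[1]{\medskip\noindent\textsc{#1}\ }

\title{The probability that a Bluetooth network is connected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Place $n$ uniform random points in the $d$-dimensional unit torus and let each point
link to $c\ge2$ points picked at random among those within distance $r$. Let $m$ be
the expected number of points in a ball of radius $r$. For $d\ge 2$ and all sequences
$r=r_n$ and $c=c_n$, we show that isolated vertices and isolated $(c+1)$-cliques are
asymptotically the only obstacles to connectivity, and that their numbers are
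asymptotically independent and Poisson. For fixed $c$ and any $d\ge1$, the graph is
connected with probability $\exp(-\kappa n/m^{c^2})+o(1)$, where $\kappa$ is explicit.
Thus, for $r$ of order $n^{-(1-\delta)/d}$, it is connected with high probability if
and only if $c>\delta^{-1/2}$. This settles questions of Broutin, Devroye and Lugosi.
For $d\ge2$ and every radius at which the underlying geometric graph is connected with
high probability, the least $c$ that gives connectivity is concentrated on two
consecutive integers.
\end{abstract}

\section{Introduction and results}

Let $\bX=\{X_1,\dots,X_n\}$ consist of independent uniform points of the torus
$[0,1]^d$. We write $|x-y|$ for the Euclidean distance on the torus, $B(x,r)$ for the
closed ball, and $\lambda$ for the Lebesgue measure. The random geometric graph
$G=G_n(r_n)$ joins two points of $\bX$ when their distance is at most $r_n$. Now let
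every vertex, independently, \emph{pick} a uniformly random set of $c_n$ of its
neighbors in $G$, or all of them if it has fewer than $c_n$. The \emph{Bluetooth graph}
(or irrigation graph) $\Gamma=\Gamma_n(r_n,c_n)$ keeps an edge when one of its ends
picks the other. We measure the radius by
\[
 m=m_n=n\lambda(B(x,r_n)),
\]
which equals $nv_dr_n^d$ for $r_n\le1/2$, where $v_d$ is the volume of the unit ball.
The abbreviation \emph{whp} means with probability tending to one.

For $d\ge2$, the connectivity of $G$ is governed by
\[
 \nu_n=ne^{-m}.
\]
If $\nu_n\to\nu<\infty$, the number of isolated vertices converges in law to a Poisson
variable of mean $\nu$, and $G$ is connected with probability $e^{-\nu}+o(1)$. If
$\nu_n\to\infty$, there are isolated vertices whp (Penrose \cite{Pen97},
\cite[Chapters 8 and 13]{Pen03}). For $d=1$, the two largest spacings are whp
$(1+o(1))\log n/n$, so the threshold for $G$ is $m\sim2\log n$.

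When $G$ is complete, two picks suffice for $\Gamma$ to be connected whp (Fenner and
Frieze \cite{FF}), and for fixed $c$ the probability of disconnection has order
$n^{1-c^2}$ (Sood and Ya\u{g}an \cite{SY}). Two picks also suffice when the radius is
constant (Dubhashi et al.\ \cite{DJHPS}). For shrinking radii, the first bounds are due
to Crescenzi et al.\ \cite{CNPP}. Broutin, Devroye, Fraiman and Lugosi \cite{BDFL}
located the threshold at $c_n\sim\sqrt{2\log n/\log\log n}$ when $m$ is a sufficiently
large constant multiple of $\log n$. They also proved a lower bound for larger radii by
exhibiting \emph{isolated cliques}, that is, components of $\Gamma$ that are complete
graphs on $c_n+1$ vertices.

The work closest to ours is that of Broutin, Devroye and Lugosi \cite{BDL}. For
$r_n\sim\gamma n^{-(1-\delta)/d}$ they proved that a constant $c$ suffices, and that the
least such constant is $(1+o(1))\delta^{-1/2}$ as $\delta\to0$. Their bound has an
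additive term depending on $d$, which exceeds $200$ in the plane. They asked whether a
fixed $c$ has a sharp threshold radius, and suggested that the number of isolated cliques
is asymptotically Poisson at the threshold. The same authors studied the giant component
in \cite{BDLgiant}. Results on general host graphs either require minimum degree above
$n/2$ \cite{FJ}, or bound the number of components \cite{GNT} or of edges between
components \cite{CC}, and they do not decide connectivity here.

\head{main results.}
We determine the probability of connectivity for all values of the parameters. Let
$\mu_n$ be the expected number of isolated cliques when $c_n\le\sqrt{\log n}$. Larger
values of $c_n$ are far above the threshold, and for them we set $\mu_n=0$.

\begin{theorem}\label{thm:main}
Let $r_n>0$ and $c_n\ge2$ be arbitrary sequences, and suppose that
\begin{equation}\label{eq:dim}
 d\ge2,\qquad\text{or}\qquad d=1\ \text{ and }\ \liminf_{n\to\infty} m/\log n>2 .
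\end{equation}
Then
\[
 \PP(\Gamma_n(r_n,c_n)\text{ is connected})=\exp(-\nu_n-\mu_n)+o(1).
\]
If $\nu_n\to\nu<\infty$ and $\mu_n\to\mu<\infty$, then whp all components but one are
isolated vertices or isolated cliques, and the numbers of these converge jointly to
independent Poisson variables of means $\nu$ and $\mu$.
\end{theorem}

Let $p_{c,d}$ be the probability that $c$ independent uniform points in the unit ball
of $\mathbb R^d$ are pairwise within distance $1$, and put
\[
 \kappa_{c,d}=\frac{(c!)^c\,e^{-c(c+1)}}{c+1}\,p_{c,d}.
\]

\begin{theorem}\label{thm:fixed}
Fix $d\ge1$ and $c\ge2$. For every sequence $r_n>0$,
\[
 \PP(\Gamma_n(r_n,c)\text{ is connected})
 =\exp\bigl(-\kappa_{c,d}\,n\,m^{-c^2}\bigr)+o(1).
\]
In particular, if $r_n\sim\gamma n^{-(1-\delta)/d}$ with $\gamma>0$ and
$\delta\in(0,1)$, then
\[
 \lim_{n\to\infty}\PP(\Gamma_n(r_n,c)\text{ is connected})=
 \begin{cases}
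 0&\text{if }c<\delta^{-1/2},\\
 \exp\bigl(-\kappa_{c,d}(v_d\gamma^d)^{-c^2}\bigr)&\text{if }c=\delta^{-1/2},\\
 1&\text{if }c>\delta^{-1/2},
 \end{cases}
\]
and this last statement also holds for $c=1$.
\end{theorem}

In the notation of \cite{BDL}, this gives
$\overline c(\delta)=\lfloor\delta^{-1/2}\rfloor+1$ and
$\underline c(\delta)=\lceil\delta^{-1/2}\rceil-1$ for every $\delta\in(0,1)$. For
instance, two picks give connectivity whp exactly when $m/n^{1/4}\to\infty$. The Poisson
law suggested in \cite{BDL} holds. The sharp threshold radius asked for there does not
exist, since at $\delta=c^{-2}$ the limit lies in $(0,1)$ for every $\gamma$. As a
function of $c$, however, the transition leaves at most one value undecided.

\begin{theorem}\label{thm:two}
Assume \eqref{eq:dim} and $m-\log n\to\infty$. There are integers $c_n^\star\ge2$ such
that $\Gamma_n(r_n,c_n)$ is disconnected whp if $2\le c_n<c_n^\star$, and connected whp
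if $c_n>c_n^\star$. If $m=n^{o(1)}$, then
\[
 c_n^\star\sim\sqrt{\frac{\log n}{\log(m/\sqrt{\log n})}} .
\]
\end{theorem}

So the lower bound of \cite{BDFL} is sharp for all intermediate radii. For $d\ge2$, the
value $\sqrt{2\log n/\log\log n}$ remains correct all the way down to the connectivity
threshold of $G$.

\head{remarks and open questions.}
Theorem~\ref{thm:main} is an analogue of Penrose's theorem on soft random geometric
graphs \cite{Pen16}, where isolated vertices are the only obstacle. Two points remain
open. First, for $d=1$ and $c_n\to\infty$ we do not treat the window $m\sim2\log n$, in
which $G$ itself breaks at long spacings. Second, at the threshold we find an asymptotic
equivalent of $\mu_n$ when $m\ge\log^3n$, but for smaller $m$ we evaluate it only up to
a factor $e^{O(c^2)}$ (Lemma~\ref{lem:mean}).

\section{Proof sketch}

We drop the index from $r_n$ and $c_n$ and take $n$ large. We may suppose that
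$r\le\sqrt d/2$, so that $m$ has order $nr^d$. We pass to subsequences whenever a case
distinction requires it. Until Section~\ref{sec:final} we assume
\begin{equation}\label{eq:standing}
 m\ge\log n-O(1),\qquad 2\le c\le\sqrt{\log n}.
\end{equation}
Thus $c^2=O(m)$, and $Cc/m\le m^{-0.4}$ for any constant $C$. The letter $C$ denotes
constants that may change from line to line. Some lemmas also assume
\begin{equation}\label{eq:enough}
 c^2\log m\ge\tfrac12\log n .
\end{equation}

The words \emph{neighbor}, \emph{adjacent} and \emph{degree} refer to $G$, and
\emph{component} refers to $\Gamma$ unless stated otherwise. Let $D_v$ be the degree of
$v$. Given a vertex set $S$, let $a_v$ be the number of neighbors of $v$ in $S$. The set
$S$ is \emph{closed} if its vertices pick only vertices of $S$, and \emph{isolated} if
$S$ and its complement are both closed. Put $\pi(S)=\PP(S\text{ is isolated}\mid\bX)$.
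If the degrees in $S$ are positive, then
\begin{equation}\label{eq:closed}
 \PP(S\text{ is closed}\mid\bX)\le\prod_{v\in S}(a_v/D_v)^c ,
\end{equation}
even when some of them are less than $c$.

Let $\alpha=10^{-5}$, and let $\epsilon=\epsilon(d)\in(0,\alpha/2)$ be small enough for
Lemmas~\ref{lem:low} and~\ref{lem:tree}. A vertex is \emph{low} if its degree is less
than $\alpha m$. A set $S$ is
\begin{itemize}
\item \emph{thin} if $a_v\le\epsilon m$ for all $v\in S$;
\item \emph{regular} if every vertex in $S$ or adjacent to $S$ has degree in
$[\alpha m,10m]$.
\end{itemize}
Given $\eta\in(0,1/10]$, we cut the torus into congruent cubes, called \emph{cells}, of
side $1/\lceil\sqrt d/(\eta r)\rceil$. Their diameter is at most $\eta r$.

We use three standard facts. A binomial variable $\xi$ of mean $a$ satisfies Chernoff's
bounds
\begin{equation}\label{eq:chernoff}
 \PP(\xi\le t)\le e^{-a}(ea/t)^t\quad(0<t\le a),\qquad
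 \PP(\xi\ge t)\le e^{-a}(ea/t)^t\quad(t\ge a).
\end{equation}
There are at most $4^{s-1}$ rooted plane trees with $s$ vertices, so in a graph of
maximum degree $\Delta$ a vertex lies in at most $(4\Delta)^{s-1}$ connected sets of
size $s$. Finally, a ball of radius $O(r)$ contains $O(m)$ vertices of degree at most
$10m$, because it is covered by $O(1)$ sets of diameter at most $r$.

\begin{lemma}\label{lem:degrees}
The event $F$ that all degrees are at most $10m$ has probability $1-O(n^{-12})$. The
expected number of low vertices is $O(ne^{-0.999m})$. Uniformly in $t\ge1$, the expected
number of vertices of degree at most $t$ is $O((em)^t)$.
\end{lemma}

\begin{proof}
Each degree is binomial with mean in $[m-1,m]$. Apply \eqref{eq:chernoff}, using
$(e/10)^{10}<e^{-13}$, $\alpha\log(e/\alpha)<10^{-3}$ and $n=O(e^m)$. For $t>m-1$ the
last claim follows from $n=O(e^m)$ alone.
\end{proof}

\head{sketch of the proof.}
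The proofs in \cite{BDFL,BDL} reserve some picks of each vertex for later rounds. An
exact threshold leaves none to reserve, so we count isolated sets instead.
\begin{itemize}
\item \textsc{one large component I.} (Section~\ref{sec:dense}). For $m\gg\log n$, an
entropy inequality shows that one pick per vertex almost compensates for the number of
cuts of $G$. The second pick then excludes all cuts with two large sides.
\item \textsc{one large component II.} (Section~\ref{sec:sparse}). For $m=O(\log n)$ the
point set has holes, but $c$ is large. A geometric argument shows that all components
but one are thin.
\item \textsc{low degrees.} (Section~\ref{sec:low}). The only thin components that are
not regular are isolated vertices.
\item \textsc{cliques dominate.} (Section~\ref{sec:dominate}). Larger regular thin
components are much rarer than isolated cliques. We prove this by comparing the two
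expectations, without evaluating either.
\item \textsc{counting the cliques.} (Section~\ref{sec:poisson}). Given $\bX$, the
number of regular isolated cliques is nearly Poisson, and its mean hardly depends on
$\bX$.
\end{itemize}

\section{First step: one large component I}\label{sec:dense}

\begin{lemma}\label{lem:dense}
If $m/\log n\to\infty$, then whp at most one component has $\epsilon m$ or more
vertices. In particular, whp at most one component is not thin.
\end{lemma}

For the complete graph, such a statement follows from a direct union bound over cuts
\cite{FF}. Lemma~\ref{lem:entropy} below makes a union bound possible in the geometric
setting.

Fix $\eta$. Let $N_Q$ be the number of points in the cell $Q$ and let $N=\E N_Q$, which
has order $m$. By \eqref{eq:chernoff}, whp $N/2\le N_Q\le2N$ for all $Q$. We fix such a
point set for the rest of this section. Then $G$ is connected. Call a pair of vertices
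\emph{borderline} if their distance lies in $[(1-\eta)r,(1+\eta)r]$. There is a constant
$C_1=C_1(d)$, \emph{not depending on $\eta$}, such that
\begin{enumerate}
\item[(a)] $n_v:=D_v+1$ lies in $[m/C_1,C_1m]$ for every $v$;
\item[(b)] every borderline pair has at least $m/C_1$ common neighbors;
\item[(c)] every vertex is in at most $C_1\eta m$ borderline pairs.
\end{enumerate}
For the lower bounds, count the points in the cells that meet the ball of radius $r/4$
about $v$, or about the midpoint of the pair. For the upper bounds, count the points in
the cells that meet the relevant ball or shell.

Given a set $S$, color it red and color the other vertices blue. Give each cell the
color of the majority of its points, red in case of a tie. Let $k_Q\le N_Q/2$ be the
number of \emph{minority} points of $Q$, those of the other color. Let $\partial$ be the
number of bichromatic edges of $G$, and $\partial_v$ the number of these at $v$. Put
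\[
 q_v=1-\partial_v/n_v,\qquad W=\sum_v\log(1/q_v).
\]
Applying \eqref{eq:closed} to both colors, and then using (a), we get
\begin{equation}\label{eq:W}
 \pi(S)\le e^{-2W},\qquad W\ge\sum_v\frac{\partial_v}{n_v}\ge\frac{\partial}{C_1m}.
\end{equation}

\begin{lemma}\label{lem:entropy}
If $\eta=\eta(d)$ is small enough, then every set $S$ satisfies
$\prod_Q\binom{N_Q}{k_Q}\le e^{7W/6}$.
\end{lemma}

\begin{proof}
Fix a cell $Q$. For $v\in Q$, let $p_v$ be the proportion of the $n_v$ points of
$B(v,r)$ that have the minority color of $Q$. Let $p^+$ and $p^-$ be the largest and
smallest of these proportions. We have $q_v=p_v$ at minority points and $q_v=1-p_v$ at
the others. By the binomial theorem,
\begin{equation}\label{eq:cell}
 \binom{N_Q}{k_Q}\prod_{v\in Q}q_v
 \le\binom{N_Q}{k_Q}(p^+)^{k_Q}(1-p^-)^{N_Q-k_Q}
 \le e^{N_Q(p^+-p^-)}.
\end{equation}
Let $\beta_u$ be the number of bichromatic borderline pairs containing $u$. Let
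$u,v\in Q$, where $u$ has the majority color. Every point of $B(u,r)\triangle B(v,r)$
forms a borderline pair with $u$, and $p_u=\partial_u/n_u$. Hence
\[
 |p_v-p_u|\le\frac{\beta_u}{n_v}+\frac{\partial_u|n_u-n_v|}{n_un_v}
 \le\frac{C_1^3}{m}(\beta_u+\eta\partial_u).
\]
So $p^+-p^-$ is at most twice the right-hand side. There are at least $N_Q/2$ choices of
$u$, and summing over them gives
\[
 N_Q(p^+-p^-)\le\frac{4C_1^3}{m}\sum_{u\in Q}(\beta_u+\eta\partial_u).
\]
Now count the ordered triples $(u,y,z)$ in which $\{u,z\}$ is a bichromatic borderline
pair and $y$ is a common neighbor. By (b), there are at least $(m/C_1)\sum_u\beta_u$. In
each of them one of the edges $uy$, $yz$ is bichromatic, so by (c) there are at most
$4\partial\cdot C_1\eta m$. Thus $\sum_u\beta_u\le4C_1^2\eta\partial$. Multiplying
\eqref{eq:cell} over all cells and using \eqref{eq:W}, we obtain
\[
 \log\prod_Q\binom{N_Q}{k_Q}\le W+4C_1^3(4C_1^2+2)\frac{\eta\partial}{m}
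 \le\bigl(1+4C_1^4(4C_1^2+2)\eta\bigr)W .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dense}]
Fix $\eta$ as in Lemma~\ref{lem:entropy}. Call $S$ a \emph{split} if $S$ and its
complement are both connected in $G$ and both have at least $\epsilon m$ vertices.
Suppose that $S_1$ and $S_2$ are distinct components of size at least $\epsilon m$. Let
$S$ be the component of the graph $G-S_1$ that contains $S_2$. All edges of $G$ leaving
$S$ end in $S_1$, so $S$ is isolated. It is a split, because $G$ is connected and so
every component of $G-S_1$ is adjacent to $S_1$. It therefore suffices to show that the
sum of $\pi(S)$ over all splits tends to zero.

Let $b$ be the number of pairs of cells that share a face and have different colors.
Each such pair carries at least $(N/4)^2$ bichromatic edges. If $b=0$, one side of the
split consists of minority points, so $\partial\ge\epsilon mN/4$. In both cases
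$\partial\ge(b+1)m^2/C$. Since $2=\frac14+\frac32\cdot\frac76$, Lemma~\ref{lem:entropy}
and \eqref{eq:W} give, for a constant $a>0$,
\begin{equation}\label{eq:split}
 \pi(S)\le e^{-a(b+1)m}\prod_Q\binom{N_Q}{k_Q}^{-3/2}.
\end{equation}

Call two cells \emph{near} if their distance is at most $r$. This defines a graph of
bounded degree on the cells. Let $\mathcal K$ be the set of cells with $k_Q\ge1$, and
call its connected pieces in this graph \emph{clusters}. We claim that there are at most
$C(b+1)$ clusters. If $b=0$, then $\mathcal K$ is the set of cells met by one side of
the split, so it is a single cluster. Let $b\ge1$, and take a minority point in a given
cluster, say a red point in a blue cell. Some cell is red, so we can follow a red path of
$G$ from this point until it first enters a red cell. All the cells visited before that
belong to the given cluster. Hence every cluster contains a cell that is near a cell of
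the opposite color. Such a cell is within distance $O(r)$ of one of the $b$ pairs, which
proves the claim.

A split is determined by the colors of the cells, the set $\mathcal K$, and the minority
points in each cell of $\mathcal K$. There are at most $n$ cells, so at most $2(dn)^b$
colorings of the cells have a given value of $b$. When we sum \eqref{eq:split} over the
choices of minority points, each $Q\in\mathcal K$ contributes a factor at most
\[
 \sum_{1\le k\le N_Q/2}\binom{N_Q}{k}^{-1/2}\le Cm^{-1/2}.
\]
The sum of $(Cm^{-1/2})^{|\mathcal K|}$ over sets with at most $t$ clusters is at most
$\bigl(1+n\sum_{\ell\ge1}(C'm^{-1/2})^\ell\bigr)^t\le n^t$. The sum over all splits is
therefore at most $\sum_{b\ge0}(n^Ce^{-am})^{b+1}=o(1)$.
\end{proof}

\section{Second step: one large component II}\label{sec:sparse}

We now allow holes in the point set. The division into dense and sparse cells is a
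familiar tool near the connectivity threshold of $G$; see \cite{BBKMW}.

\begin{lemma}\label{lem:sparse}
Assume \eqref{eq:dim}, $m=O(\log n)$ and $c\to\infty$. Then whp some component contains
all but at most $\epsilon m$ of the points of every ball of radius $r$. In particular,
whp at most one component is not thin.
\end{lemma}

\begin{proof}
We choose constants in the following order: $\rho$ small, $\eta$ small, $L$ large,
$\beta$ small. A \emph{window} is any cube made of $L^d$ cells. A cell is \emph{dense}
if it has at least $\beta m$ points, and \emph{sparse} otherwise. Two cells, possibly
equal, are \emph{linked} if every location in one is within distance $r$ of every
location in the other. Chains of linked dense cells partition the dense cells into
\emph{classes}. We first show that whp there is a class $\mathcal M$ such that
\begin{equation}\label{eq:mainland}
 \text{every ball of radius $r$ has at most $\epsilon m/2$ points in dense cells
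 outside $\mathcal M$.}
\end{equation}

Let $d\ge2$. At most $2^{L^d}n$ sets are unions of cells from a single window. By
\eqref{eq:chernoff} and the union bound, whp every window has the following properties.
\begin{enumerate}
\item[(i)] Its sparse cells have total volume at most $(1+\eta)m/n$.
\item[(ii)] Any union of its cells of volume at most $\rho m/n$ has at most
$\epsilon m/2$ points.
\end{enumerate}
Indeed, a set of volume greater than $(1+\eta)m/n$ has at most $L^d\beta m$ points with
probability at most $e^{-(1+\eta/2)m}$, when $\beta$ is small. A given set violates (ii)
with probability at most $(2e\rho/\epsilon)^{\epsilon m/2}\le e^{-2m}$, when $\rho$ is
small.

By (i), a window has fewer than $h$ sparse cells, where the integer $h=h(d,\eta)$ does
not depend on $L$. A \emph{layer} of a box of cells is a slice one cell thick,
perpendicular to a coordinate axis. It is \emph{clean} if all its cells are dense, in
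which case it lies in a single class. Every cube of $h^d$ cells has a clean layer in
each direction. Layers in different directions meet, so all clean layers of the cube lie
in the same class. If two such cubes differ by a shift of one cell along an axis, their
union has a clean layer perpendicular to another axis. Hence the clean layers of all
these cubes lie in one class, which we call $\mathcal M$. It also contains every clean
layer of a window.

Fix $x$ and take a window with $x$ in a central cell. Among any $h$ consecutive layers
of this window, one is clean. For $L$ large, we can thus enclose $B(x,r)$ between $2d$
clean layers, the \emph{walls}, so that the enclosed box is at distance more than $r$
from the boundary of the window. A cell inside this box that is linked to a cell in or
beyond a wall is also linked to its own projection on that wall. Therefore the union $U$
of all classes other than $\mathcal M$ that meet $B(x,r)$ lies inside the box.

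Suppose that $U$ is nonempty, and write $\lambda(U)=u^dm/n$. A location outside $U$ and
within distance $(1-2\eta)r$ of $U$ lies in a cell linked to a cell of $U$, and that
cell must be sparse. The Brunn--Minkowski inequality and (i) give
\[
 1+\eta\ge(u+1-2\eta)^d-u^d\ge(1-2\eta)^d+u(1-2\eta)^{d-1}.
\]
For small $\eta$ this forces $u^d\le\rho$, and (ii) yields \eqref{eq:mainland}.

For $d=1$, assumption \eqref{eq:dim} gives $ne^{-(1/2-2\eta)m}\to0$ for small $\eta$.
The proof of (i) then shows that whp the sparse cells of any window have total length at
most $(1/2-\eta)m/n=(1-2\eta)r$. Consecutive dense cells are thus linked. There is a
single class, and \eqref{eq:mainland} holds.

Now fix a point set that satisfies $F$ and \eqref{eq:mainland}. Consider disjoint vertex
sets $A\subset Q$ and $A'\subset Q'$, each of size at least $\beta m/3$, where $Q$ and
$Q'$ are linked. There are $O(n2^{20m})$ such pairs. For each, the probability that no
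vertex of $A$ picks a vertex of $A'$ is at most $\exp(-c\beta^2m/90)$. Since
$c\to\infty$, whp every such pair is joined in $\Gamma$.

On this event, no union of components meets a dense cell $Q$ in a number of points
between $\beta m/3$ and $N_Q-\beta m/3$. Adding components one at a time, we see that
some component has at least $\beta m/3$ points in $Q$, and hence all but fewer than
$\beta m/3$ of them. This component is the same for linked dense cells, and thus
throughout $\mathcal M$. In any ball of radius $r$, it misses at most
$\epsilon m/2+L^d\beta m\le\epsilon m$ points.
\end{proof}

\section{Third step: low degrees}\label{sec:low}

\begin{lemma}\label{lem:low}
Assume \eqref{eq:dim} and \eqref{eq:enough}. The expected number of thin components that
have at least two vertices and are not regular tends to zero.
\end{lemma}

\begin{proof}
The complement of $F$ contributes $O(n^{-11})$, so we count only on $F$. Each component
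in question then contains a low vertex or is adjacent to one. A low vertex accounts for
at most $m$ components, so Lemma~\ref{lem:degrees} settles the case
$m\ge\frac32\log n$. Let $m<\frac32\log n$. Then $d\ge2$ and $c^2\log m\ge m/3$, so
$c\ge m^{0.4}$.

Let $S$ be such a component, let $s=|S|$, and put $\theta=1/100$. Call $v\in S$
\emph{leaky} if $D_v>(1+\theta)a_v$. We distinguish two cases.

\smallskip\noindent
(i) \emph{At least $\theta s$ vertices of $S$ are leaky.} A leaky vertex does not pick
all its neighbors, so it picks $c$ vertices of $S$, and $s>c$.

Suppose that some vertex of $S$ has degree at most $sm^{1/4}$. By
Lemma~\ref{lem:degrees} and \eqref{eq:closed}, the expected number of such components
of size $s$ is at most
\[
 C(em)^{sm^{1/4}}(40m)^s(1+\theta)^{-\theta cs}\le e^{-s}.
\]
Otherwise $a_v/D_v\le m^{-1/4}$ for all $v\in S$. Enumerating $S$ from a low vertex in
it or adjacent to it, we bound the expected number by
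\[
 Ce^{m/1000}(40m)^sm^{-cs/4}\le Ce^{m/1000-m/24}(40m)^sm^{-cs/8}\le e^{-s}.
\]
Both bounds sum to $o(1)$ over $s>c$.

\smallskip\noindent
(ii) \emph{Fewer than $\theta s$ vertices of $S$ are leaky.} Let $R$ be the set of the
other vertices of $S$, and let $k=|R|>(1-\theta)s$, so that $k\ge2$. Since $S$ is thin,
every vertex of $R$ is low. Each has at most $2\theta s\le3\theta k$ neighbors outside
$R$.

Two balls of radius $r$ whose centers are more than $r$ apart cover volume at least
$3m/(2n)$. By \eqref{eq:chernoff}, the expected number of pairs of low vertices whose
distance lies in $(r,m^2r]$ is at most $nm^{2d+1}e^{-1.4m}=o(1)$. We may therefore
discard the components that contain such a pair.

For the remaining components, being within distance $r$ is an equivalence relation on
$R$. Its classes have at most $\epsilon m+1$ vertices each and are more than $m^2r$
apart. Suppose that there are $\ell\ge2$ classes, and choose one vertex in each. The
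balls of radius $m^2r/2$ about these vertices are disjoint. Since $S$ is connected, each
contains at least $m^2/2$ vertices of $S$. Then $s\ge\ell m^2/2$ and $k\le\ell m$, a
contradiction. So $R$ has diameter at most $r$, and $k\le2\epsilon m$.

Distinct components give distinct sets $R$. It remains to count sets of $k$ vertices, of
diameter at most $r$, in which each vertex has at most $3\theta k$ outside neighbors. We
use a pair of extreme points, as one does for small components of $G$
\cite[Chapter 13]{Pen03}. Let $u,v\in R$ realize the diameter $\rho r$. The other $k-2$
vertices lie in $B(u,\rho r)$. The set $B(u,r)\cup B(v,r)$ contains at most $6\theta k$
points outside $R$, and its volume lies between $(1+b\rho)m/n$ and $2m/n$, where
$b=b(d)>0$. By \eqref{eq:chernoff}, the expected number of these sets is at most
\begin{align*}
 &n\int_0^1 d\,m\rho^{d-1}\,\frac{(m\rho^d)^{k-2}}{(k-2)!}\,
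   e^{1-(1+b\rho)m}\Bigl(\frac{Cm}{k}\Bigr)^{6\theta k}\,\mathrm d\rho\\
 &\qquad\le e\nu_n\Bigl(\frac{Cm}{k}\Bigr)^{6\theta k}
   \frac{(d(k-1))!}{(k-1)!}\,\frac{m^{k-1}}{(bm)^{d(k-1)}}
 \le e\nu_n\Bigl(\frac{C'k}{m}\Bigr)^{(k-1)/2}.
\end{align*}
The last step uses $(d(k-1))!/(k-1)!\le(dk)^{(d-1)(k-1)}$, $d\ge2$ and
$6\theta k\le(k-1)/2$. The constant $C'$ depends only on $d$, and we require
$2C'\epsilon\le1/2$. As $\nu_n=O(1)$, the sum over $2\le k\le2\epsilon m$ tends to zero
by dominated convergence.
\end{proof}

\section{Fourth step: cliques dominate}\label{sec:dominate}

Let $Y_s$ be the number of regular thin components with $s$ vertices. Every vertex of a
regular set makes $c$ picks. So $Y_s=0$ for $s\le c$, and $Y_{c+1}$ is the number of
regular isolated cliques. We start with a crude bound, in the spirit of the estimates
for small components in \cite{BDL,GNT}. Put $A=160/\alpha^2$.

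\begin{lemma}\label{lem:tree}
For every $t\ge c+1$, we have $\sum_{s\ge t}\E Y_s\le2n(At/m)^{(c-1)t+1}$.
\end{lemma}

\begin{proof}
Condition on $\bX$. A component $S$ has a spanning tree, each edge of which we orient
from a vertex to one of its picks. In $G$ there are at most $n(80m)^{s-1}$ oriented
trees on $s$ vertices of degree at most $10m$. Fix one whose vertex set $S$ is regular
and thin, and whose out-degrees $j_v$ are at most $c$. The probability that $v$ picks
its $j_v$ out-neighbors, and picks only vertices of $S$, is at most
$(c/D_v)^{j_v}(a_v/D_v)^{c-j_v}$. Put $\sigma=\min(s,\epsilon m)$. Since
$\sum_vj_v=s-1$ and $c\le2^{c-1}$,
\[
 \E Y_s\le n\Bigl(\frac{80c}{\alpha}\Bigr)^{s-1}
 \Bigl(\frac{\sigma}{\alpha m}\Bigr)^{(c-1)s+1}
 \le n\Bigl(\frac{A\sigma}{m}\Bigr)^{(c-1)s+1}.
\]
Increasing $s$ by one multiplies the last expression by at most
$(e^2A\epsilon)^{c-1}$, which is at most $1/2$ for small $\epsilon$.
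\end{proof}

For $s$ close to $c$, this bound loses a factor $e^{\Theta(c^2)}$, which is too much when
$m$ is small. For these sizes we use the fact that $\pi(S)$ nearly factorizes. Call $S$
\emph{nearly regular} if all vertices in it or adjacent to it have degree in
$[\alpha m/2,20m]$, and put
\[
 f_v=\frac{c!}{D_v^c}\exp\Bigl(-c\sum_{u\text{ adjacent to }v}\frac1{D_u}\Bigr).
\]

\begin{lemma}\label{lem:factor}
Uniformly over nearly regular sets $S$ with $|S|\le20c$,
\[
 \pi(S)=e^{O(c^3/m)}\prod_{v\in S}\binom{a_v}{c}f_v ,
 \qquad\text{and}\qquad f_v=(c/m)^ce^{O(c)}\quad\text{for }v\in S.
\]
\end{lemma}

\begin{proof}
A vertex $v\in S$ picks only vertices of $S$ with probability
$\binom{a_v}{c}/\binom{D_v}{c}=\binom{a_v}{c}c!D_v^{-c}e^{O(c^2/m)}$. A vertex
$u\notin S$ adjacent to $S$ avoids $S$ with probability
\[
 \prod_{i=0}^{a_u-1}\Bigl(1-\frac{c}{D_u-i}\Bigr)
 =\exp\Bigl(-\frac{ca_u}{D_u}+O\Bigl(\frac{c^2a_u}{m^2}\Bigr)\Bigr).
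\]
Since $\sum_ua_u=\sum_{v\in S}D_v=O(cm)$, the errors add up to $O(c^3/m)$. Including the
terms $u\in S$ in $\sum_uca_u/D_u$ changes this sum by $O(c^3/m)$, and turns it into
$c\sum_{v\in S}\sum_{u\text{ adjacent to }v}1/D_u$. This proves the first formula. The
second follows from the bounds on the degrees.
\end{proof}

By \eqref{eq:standing}, the error factor $e^{O(c^3/m)}$ is $e^{O(c)}$.

\begin{lemma}\label{lem:dominate}
Assume \eqref{eq:enough}. Then $\sum_{s\ge c+2}\E Y_s=o(1)+O(\mu_n/\log\log n)$.
\end{lemma}

\begin{proof}
If $c^2\log m>3\log n$, then Lemma~\ref{lem:tree} with $t=c+1$ bounds the sum by
$2nm^{-0.4c^2}=o(1)$. Assume that $c^2\log m\le3\log n$, so that
$c^2/m=O(1/\log\log n)$. By Lemma~\ref{lem:tree} and \eqref{eq:enough}, the sizes
$s\ge20c$ contribute at most $2nm^{-4c^2}\le2/n$.

Let $s=c+1+j<20c$ with $j\ge1$. A set $S$ counted by $Y_s$ spans a connected subgraph of
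$G$ of minimum degree at least $c$. Taking every third vertex of a shortest path in this
subgraph gives disjoint neighborhoods in $S$. Hence $S$ has diameter at most $60r$.
Also,
\[
 \prod_{v\in S}\binom{a_v}{c}\le\binom{c+j}{j}^{c}\binom{c+j}{j}^{j+1}
 \le(c+1)^{cj}\,2^{20c(j+1)}=c^{cj}e^{O(cj)}.
\]
By Lemma~\ref{lem:factor}, any $T\subset S$ with $|T|=c+1$ therefore satisfies
$\pi(S)\le e^{O(cj)}(c^2/m)^{cj}\prod_{v\in T}f_v$. A given $T$ lies in at most $(Cm)^j$
regular sets of size $s$ and diameter at most $60r$. Since
$m(c^2/m)^c=c^2(c^2/m)^{c-1}$, we obtain
\begin{equation}\label{eq:reduce}
 \E Y_s\le\Bigl(\frac{Cc^2}{m}\Bigr)^{(c-1)j}\Sigma,
 \qquad\text{where}\quad\Sigma=\E\sum_T\prod_{v\in T}f_v
\end{equation}
and $T$ runs over the regular sets of size $c+1$ and diameter at most $60r$. It is now
enough to prove that $\Sigma\le e^{O(c)}\mu_n$. Indeed, summing \eqref{eq:reduce} over
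$j\ge1$ then gives $O(\mu_nc^2/m)$.

The sets $T$ need not be cliques of $G$, and we compare them with cliques by convexity.
By symmetry, consider $T=\{X_1,\dots,X_{c+1}\}$, and condition on
$\omega=\{X_{c+2},\dots,X_n\}$. Let $\tilde D(x)=|\omega\cap B(x,r)|$. Call a location
$x$ \emph{admissible} if $\tilde D(y)\in[3\alpha m/4,15m]$ for $y=x$ and for all
$y\in\omega\cap B(x,r)$. Put
\[
 g(x)=\frac{c!}{\tilde D(x)^c}
 \exp\Bigl(-c\sum_{y\in\omega\cap B(x,r)}\frac1{\tilde D(y)}\Bigr)
\]
if $x$ is admissible, and $g(x)=0$ otherwise. This function depends only on $\omega$.

Every vertex $u$ satisfies $|D_u-\tilde D(u)|\le c+1$. So if $T$ is regular, all its
points are admissible. Conversely, if all its points are admissible, then $T$ is nearly
regular and $f_v=g(v)e^{O(c^2/m)}$ for each $v\in T$, so that
$\prod_{v\in T}f_v=e^{O(c)}\prod_{v\in T}g(v)$.

Take the cells with $\eta=1/10$, and let $\Phi(Q)=\int_Qg$. Let $K=O(1)$ be the number
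of cells within distance $60r$ of a given cell. Splitting according to the cell $Q$ of
$X_1$, and then using Jensen's inequality, we get
\[
 \Sigma\le e^{O(c)}\binom n{c+1}\E\sum_Q
 \Bigl(\sum_{Q'\text{ within }60r\text{ of }Q}\Phi(Q')\Bigr)^{c+1}
 \le e^{O(c)}K^{c+1}\binom n{c+1}\E\sum_Q\Phi(Q)^{c+1}.
\]
On the other hand, if the points of $T$ are admissible and lie in one cell, then $T$ is
a clique of $G$, and $\pi(T)=e^{O(c)}\prod_{v\in T}g(v)$ by Lemma~\ref{lem:factor}. Thus
\[
 \mu_n\ge e^{-O(c)}\binom n{c+1}\E\sum_Q\Phi(Q)^{c+1},
\]
and $\Sigma\le e^{O(c)}\mu_n$ follows.
\end{proof}

\section{Fifth step: counting the cliques}\label{sec:poisson}

Write $Z=Y_{c+1}$ and $\mu_n^\circ=\E Z\le\mu_n$. Isolated cliques are thin, so
Lemma~\ref{lem:low} gives
\begin{equation}\label{eq:mumu}
 \mu_n=\mu_n^\circ+o(1)\qquad\text{under \eqref{eq:dim} and \eqref{eq:enough}.}
\end{equation}
The two lemmas of this section need neither of these assumptions.

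\begin{lemma}\label{lem:mean}
We have $\mu_n^\circ=n(c/m)^{c^2}e^{O(c^2)}$. If $m\ge\log^3n$ and
$c^2\log m\le3\log n$, then $\mu_n\sim\mu_n^\circ\sim\kappa_{c,d}\,nm^{-c^2}$.
\end{lemma}

\begin{proof}
The probability that $T=\{X_1,\dots,X_{c+1}\}$ is a clique of $G$ lies between
$(2^{-d}m/n)^c$ and $(m/n)^c$. So the expected number of $(c+1)$-cliques of $G$ is
$n(m/c)^ce^{O(c)}$. Given the locations of its points, $T$ fails to be regular with
probability at most $Ccm\,e^{-m/2}=o(1)$, by \eqref{eq:chernoff} and a first moment
bound over the vertices in or adjacent to $T$. For a regular clique,
Lemma~\ref{lem:factor} gives $\pi(T)=(c/m)^{c(c+1)}e^{O(c^2)}$. This proves the first
claim, which is essentially the computation in \cite{BDFL}.

Under the additional assumptions, $m\le n^{3/4}$. So $r\to0$, and $T$ is a clique of $G$
with probability exactly $p_{c,d}(m/n)^c$. The event $F'$ that all degrees are within
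$10\sqrt{m\log n}$ of $m$ has probability $1-O(n^{-12})$, even given the locations of
the points of $T$. Both $c^2\sqrt{\log n/m}$ and $c^3/m$ tend to zero. Hence on $F'$
every clique $T$ is regular and, by Lemma~\ref{lem:factor}, satisfies
$\pi(T)\sim(c!\,m^{-c}e^{-c})^{c+1}$ uniformly. The contribution of $F'$ to either mean
is thus asymptotic to
\[
 \frac{n^{c+1}}{(c+1)!}\,p_{c,d}\Bigl(\frac mn\Bigr)^c
 \bigl(c!\,m^{-c}e^{-c}\bigr)^{c+1}=\kappa_{c,d}\,nm^{-c^2}.
\]
The complement of $F'$ contributes $O(n^{-11})$. This is negligible, since
$\mu_n^\circ\ge n^{-2-o(1)}$ by the first claim.
\end{proof}

\begin{lemma}\label{lem:poisson}
If $\mu_n^\circ\to\infty$, then $Z\ge1$ whp. If $\mu_n^\circ\to\mu<\infty$, then the
total variation distance between the conditional law of $Z$ given $\bX$ and the Poisson
law of mean $\mu$ tends to zero in probability. In all cases, the expected number of
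pairs of distinct regular isolated cliques within distance $2r$ of each other is
$o(\mu_n^\circ/m)$.
\end{lemma}

\begin{proof}
Condition on $\bX$. Then $Z=\sum_S\xi_S$, where $S$ runs over the regular
$(c+1)$-cliques of $G$ and $\xi_S$ indicates that $S$ is isolated. Let
$M=\sum_S\pi(S)$, so that $\E M=\mu_n^\circ$.

At most $Cm(10em/c)^c$ of these cliques come within distance $3r$ of a given location.
Each is isolated with probability at most $(2c/(\alpha m))^{c(c+1)}$. This bound remains
true given that another such clique $S$ is isolated. Indeed, two distinct cliques that
overlap cannot both be isolated, and given $\xi_S=1$ the vertices outside $S$ pick
independently and uniformly among their neighbors outside $S$. The product of the two
bounds is at most
\[
 \tau:=m(Cc/m)^{c^2}=o(1/m),
\]
because $\tau=O(m^{-3})$ for $c=2$, and $\tau\le m^{-2.6}$ for $c\ge3$.

Write $S\approx S'$ if the two cliques are within distance $2r$. The variable $\xi_S$ is
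independent of the family $(\xi_{S'}:S'\not\approx S)$. The Chen--Stein bound
(\cite{AGG}, \cite[Theorem 1.A]{BHJ}) states that, for $M>0$, the total variation
distance between the law of $Z$ and the Poisson law of mean $M$ is then at most
$(b_1+b_2)/M$, where
\[
 b_1=\sum_S\sum_{S'\approx S}\pi(S)\pi(S'),\qquad
 b_2=\sum_S\sum_{S'\approx S,\ S'\ne S}\E(\xi_S\xi_{S'}\mid\bX).
\]
Both $b_1$ and $b_2$ are at most $\tau M$. So the distance is at most $2\tau$, and the
bound $\E b_2\le\tau\mu_n^\circ$ proves the last claim of the lemma.

It remains to show that $M$ is concentrated. Let $M_i$ be its value after $X_i$ is
replaced by an independent copy $X_i'$. The Efron--Stein inequality
\cite[Theorem 3.1]{BLM} states that $\operatorname{Var}M\le\sum_i\E(M-M_i)_+^2$. Let
$M(x)\le\tau$ be the part of the sum $M$ that comes from cliques within distance $2r$ of
$x$. The regularity of $S$ and the value of $\pi(S)$ depend only on the points within
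distance $2r$ of $S$. Hence
\[
 (M-M_i)_+\le M(X_i)+M(X_i')\le2\tau .
\]
We have $\E M(X_i')\le C(m/n)\mu_n^\circ$. Moreover, $\sum_iM(X_i)$ is at most $CmM$ on
$F$, and at most $n\tau$ always. Therefore
\[
 \operatorname{Var}M\le2\tau\bigl(Cm\mu_n^\circ+n\tau\PP(F^c)\bigr)=o(\mu_n^\circ+1).
\]
By Chebyshev's inequality, $M$ tends in probability to $\lim\mu_n^\circ$, whether this
limit is finite or infinite. The first two claims follow.
\end{proof}

\section{Final step: proofs of the theorems}\label{sec:final}

We first record a consequence of the preceding steps.
\begin{itemize}
\item[$(*)$] Assume \eqref{eq:dim}, \eqref{eq:standing} and
$\mu_n^\circ\le\sqrt{\log\log n}$. Then $\mu_n=\mu_n^\circ+o(1)$, and whp exactly one
component is neither an isolated vertex nor a regular isolated clique.
\end{itemize}
Indeed, \eqref{eq:enough} holds, since otherwise Lemma~\ref{lem:mean} would give
$\mu_n^\circ\ge n^{1/2-o(1)}$. So \eqref{eq:mumu} applies. Along a subsequence, either
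$m/\log n\to\infty$, or $m=O(\log n)$ and then $c\to\infty$ by \eqref{eq:enough}. By
Lemma~\ref{lem:dense} or Lemma~\ref{lem:sparse}, whp at most one component is not thin.
By Lemmas~\ref{lem:low} and~\ref{lem:dominate}, whp every thin component is an isolated
vertex or a regular isolated clique. These cover $o(n)$ vertices in expectation, so whp
one further component exists.

We also use the usual coupling of the graphs $\Gamma_n(r,c)$ for different values of
$c$. Each vertex orders its neighbors at random and picks the first $c$. The graph then
grows with $c$, and its isolated vertices are always those of $G$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\nu_n\to\nu\in[0,\infty]$. If $\nu=\infty$, then $d\ge2$ and $G$ has
isolated vertices whp, so the formula holds. Let $\nu<\infty$. Then $m\ge\log n-O(1)$,
and the number $I$ of isolated vertices converges to a Poisson variable of mean $\nu$.
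(For $d=1$ we have $\nu=0$ and $\E I\le e\nu_n\to0$.)

Suppose that $c\le\sqrt{\log n}$. We may assume that
$\mu_n^\circ\to\mu\in[0,\infty]$. If $\mu=\infty$, then $\mu_n\to\infty$, and $\Gamma$
is disconnected whp by Lemma~\ref{lem:poisson}. If $\mu<\infty$, then by $(*)$ we have
$\mu_n\to\mu$, and whp there are exactly $1+I+Z$ components. Since $I$ is a function of
$\bX$, Lemma~\ref{lem:poisson} shows that $(I,Z)$ converges to a pair of independent
Poisson variables of means $\nu$ and $\mu$. All the claims follow.

Suppose that $c>\sqrt{\log n}$, and let $c_0=\lfloor\sqrt{\log n}\rfloor$. With $c_0$
picks, Lemma~\ref{lem:mean} gives $\mu_n^\circ\le nm^{-0.4c_0^2}\to0$. By $(*)$, whp
$\Gamma_n(r,c_0)$ consists of the isolated vertices of $G$ and one other component. By
the coupling, so does $\Gamma_n(r,c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
If $m<\log^3n$, we must show that $\Gamma$ is disconnected whp. If $m-\log n\to-\infty$,
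this is already true of $G$. Otherwise we may assume \eqref{eq:standing}. Then
$\mu_n^\circ\to\infty$ by Lemma~\ref{lem:mean}, and Lemma~\ref{lem:poisson} applies.

If $m\ge\log^3n$, then \eqref{eq:dim} holds and $\nu_n\to0$. When $m^{c^2}\le n^3$,
Lemma~\ref{lem:mean} gives $\mu_n\sim\kappa_{c,d}nm^{-c^2}$. When $m^{c^2}>n^3$, both of
these quantities tend to zero, by the same lemma and \eqref{eq:mumu}.
Theorem~\ref{thm:main} now gives the formula, and substituting
$m\sim v_d\gamma^dn^\delta$ gives the three limits.

Finally, let $c=1$ and $m\sim v_d\gamma^dn^\delta$. A component of size $s$ has at least
$s-1$ edges, so it contains at most one pair of vertices that pick each other. Fix a
point set as in Section~\ref{sec:dense}. The number of such pairs inside a given cell
has mean bounded away from zero and bounded second moment, so it is positive with
probability bounded away from zero. These events are independent for different cells,
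and the number of cells tends to infinity. So whp there are two such pairs, and $\Gamma$
is disconnected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Write $\mu_n^\circ(c)$ to show the dependence on $c$. Let $c_n^\star$ be the least
$c\ge2$ with $\mu_n^\circ(c)\le\sqrt{\log\log n}$. The estimate for $c_0$ above shows
that $c_n^\star\le\sqrt{\log n}$. If $2\le c_n<c_n^\star$, then
$\mu_n^\circ(c_n)\to\infty$, and the graph is disconnected whp by
Lemma~\ref{lem:poisson}.

By $(*)$ and $\nu_n\to0$, whp $\Gamma_n(r,c_n^\star)$ consists of regular isolated
cliques and one other component. By Lemma~\ref{lem:poisson}, whp no two of these cliques
are within distance $2r$. Give each vertex one more pick. A vertex of a clique then
picks a neighbor outside its clique, and this neighbor must lie in the large component.
Hence $\Gamma_n(r,c_n^\star+1)$ is connected whp. By the coupling, the same holds for
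all $c_n>c_n^\star$.

Let $m=n^{o(1)}$. Put $\ell=\log(m/\sqrt{\log n})$ and $\hat c=\sqrt{\log n/\ell}$, both
of which tend to infinity. If $c\sim t\hat c$ for a fixed $t>0$, then
$c\le\sqrt{\log n}$ and $\log(m/c)\sim\ell$. So $\mu_n^\circ(c)=n^{1-t^2+o(1)}$ by
Lemma~\ref{lem:mean}. For $t>1$ this gives $c_n^\star\le c$. For $t<1$ the graph is
disconnected whp by Lemma~\ref{lem:poisson}, so $c\le c_n^\star$ for large $n$. Thus
$c_n^\star\sim\hat c$.
\end{proof}

\end{document}
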